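# A complete uniform asymptotic expansion for Heckman–Opdam hypergeometric functions of type BC

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rösler and Voit proved that three families of hypergeometric functions of type BC, which interpolate the spherical functions of Grassmannians, converge to hypergeometric functions of type A with error $O(p^{-1/2})$, uniformly in the space variable. We show that the exact rate is $p^{-1}$ and compute the leading error term. More generally, we prove an asymptotic expansion to all orders, with remainder bounds valid for all values of the space and spectral variables. The multiplicity $\kappa\ge0$ of the middle roots is arbitrary, and the other two multiplicities may grow in any ratio. The expansion also holds for the Opdam–Cherednik kernel.

## 1. Introduction

### Notation

On $\mathbb R^q$ take the positive roots $2e_j$, $4e_j$ and $2(e_j\pm e_l)$, $j<l$, with multiplicities $k_1,k_2,\kappa\ge0$ respectively. Let $W$ be the Weyl group, $r_\alpha$ the reflections, and $\rho_j=k_1+2k_2+2\kappa(q-j)$. Put
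$$\Delta_\alpha=\frac{1-r_\alpha}{1-e^{-\alpha}},\qquad D_j=\partial_j+\sum_{\alpha>0}k_\alpha\alpha_j\Delta_\alpha ,$$
so that $D_j-\rho_j$ are the Cherednik operators. Let $g_\lambda$ be the analytic solution of $D_jg_\lambda=\lambda_jg_\lambda$ with $g_\lambda(0)=1$. This is the Opdam–Cherednik kernel with spectral parameter $\lambda-\rho$. Its $W$-average is
$$\Phi_\lambda(t)=F_{BC}(\lambda-\rho,k;t).$$
Define $D_j^A$ and the kernel $H_\lambda$ on $\mathbb R^q$ in the same way, using only the roots $2(e_j-e_l)$. Here the Weyl group is $S_q$ and $\rho^A_j=\kappa(q+1-2j)$.

We introduce a large parameter $N$ by
$$k_1=a_1+(2-b)N,\qquad k_2=a_2+(b-1)N .$$
Fix $B\geq 1$. Our standing assumption is
$$1\le b\le2,\quad N>0,\quad |a_1|,|a_2|\le B,\quad k_1,k_2\ge0,\quad k_1+k_2\ge 1/B. \tag{1}$$
There are two main cases.

* **Arbitrary multiplicities.** Take $a_1=a_2=0$, $N=k_1+k_2$ and $b=(k_1+2k_2)/(k_1+k_2)$.
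* **Grassmann multiplicities** $k=(d(p-q)/2,\,(d-1)/2,\,d/2)$. Take $b=1$, $N=dp/2$, $a_1=-dq/2$ and $a_2=(d-1)/2$.

The limit functions are defined by
$$Z_j=1+b\sinh^2t_j,\qquad x_j=-\tfrac12\log Z_j,\qquad h_\lambda(t)=H_\lambda(x),\qquad \Psi_\lambda(t)=F_A(\lambda-\rho^A,\kappa;x).$$
Thus $\Psi_\lambda$ is the $W$-average of $h_\lambda$. Finally, put
$$\tilde t=\min(|t|,1),\qquad \Lambda_r(\lambda)=|\lambda|(1+|\lambda|)^{r-1},$$
$$M(\lambda,t)=\max_{w\in W}\operatorname{Re}\langle w\lambda,t\rangle,\qquad \mathcal T=\rho+\operatorname{co}(W\rho).$$
The function $\Phi_\lambda$ is bounded exactly when $\operatorname{Re}\lambda\in\mathcal T$ [NPP].

### Previous results

Rösler, Koornwinder and Voit [RKV, Theorem 5.1] proved that $\Phi_\lambda(t)\to\Psi_\lambda(t)$, with $b=1$, when $k_1+k_2\to\infty$ and $k_1/k_2\to\infty$. They treated finite limits of $k_1/k_2$ for Jacobi polynomials only. Brennecken [Br] proved the corresponding limit for the kernel, again for $k_1/k_2\to\infty$. These limits are pointwise in $t$ and come without a rate.

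The best quantitative result in general rank that I know of is that of Rösler and Voit [RV, Theorem 4.2]. It concerns Grassmann multiplicities with $d\in\{1,2,4\}$ and $p>2q-1$, and states that
$$|\Phi_\lambda(t)-\Psi_\lambda(t)|\le C\,\frac{|\lambda|\,\tilde t}{p^{1/2}}\,e^{M(\lambda,t)}, \tag{2}$$
where the exponential may be omitted if $\operatorname{Re}\lambda\in\mathcal T$. (Their $\varphi^p_{\nu-i\rho}$ and $\psi_{\nu-i\rho^A}$ are our $\Phi_{-i\nu}$ and $\Psi_{-i\nu}$.) Their proof uses a matrix integral specific to these three families.

For $q=1$ and $b=1$, the rate $1/N$ can be read off from Pfaff's transformation of ${}_2F_1$. Estimates of order $1/N$ are also known for the flat analogue, the Bessel functions [RV2].

### New results

**Theorem 1.** There are functions $g^{(m)}_\lambda(t)$, $m\ge0$, which depend on $q,\kappa,a_1,a_2,b$ but not on $N$, with $g^{(0)}_\lambda=h_\lambda$ and with the following property. Let $\Psi^{(m)}_\lambda$ be the $W$-average of $g_\lambda^{(m)}$. For every $n\ge1$ there is a constant $C=C(q,\kappa,B,n)$ such that, under (1), the following hold for all $t\in\mathbb R^q$.

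**(a)** For all $\lambda\in\mathbb C^q$,
$$\Big|\Phi_\lambda(t)-\sum_{m<n}N^{-m}\Psi^{(m)}_\lambda(t)\Big|\le C\,\frac{\Lambda_{2n}(\lambda)\,\tilde t^{\,2}}{N^n}\,e^{M(\lambda,t)}.$$

**(b)** If $\operatorname{Re}\lambda\in\mathcal T$, the same bound holds without the exponential.

**(c)** For all $\lambda\in\mathbb C^q$,
$$\Big|g_\lambda(t)-\sum_{m<n}N^{-m}g^{(m)}_\lambda(t)\Big|\le C\,\frac{\Lambda_{2n}(\lambda)\,\tilde t}{N^n}\,e^{M(\lambda,t)}.$$

The coefficients are given by the recursion (10) below.

For $n=1$, the theorem replaces the factor $y=|\lambda|\tilde t/\sqrt p$ in (2) by
$$\frac{|\lambda|(1+|\lambda|)\,\tilde t^{\,2}}{p}.$$
This is at most $y+y^2$. Combined with the trivial bound $2e^{M}$ (or $2$, if $\operatorname{Re}\lambda\in\mathcal T$) when $y\ge1$, it implies (2) for all $\lambda$ and $t$.

Within the range of (2), the lower bound on $k_1+k_2$ matters only for $q=d=1$ and $p\downarrow1$. There it is necessary, also for (2). Indeed, at $k=0$ the functions $\cos\eta t$ and $(\cosh t)^{-i\eta}$ have uniform distance at least $1$ for every real $\eta\ne0$.

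The next theorem identifies the first correction and shows that the new rate is exact. Put
$$\Gamma=1+2(k_1+k_2)+2\kappa(q-1),\qquad Q(\lambda)=\sum_j\lambda_j(\lambda_j+b\Gamma-2\rho_j).$$
The polynomial $Q$ does not depend on $N$. Regarding $\Psi_\lambda$ as a function of $Z$, let
$$\Box_r=\sum_jZ_j^r\Big(\partial_{Z_j}^2+2\kappa\sum_{l\ne j}\frac{\partial_{Z_j}}{Z_j-Z_l}\Big),\qquad a_*=(b-1)a_1+(b-2)\big(a_2+\tfrac12\big),$$
$$\mathcal B=\frac{b-2}{b}\,\Box_1+\frac{1-b}{2b}\,\Box_0+\frac{a_*}{b}\sum_j\partial_{Z_j}.$$

**Theorem 2.**

**(a)** $\Psi^{(1)}_\lambda=\mathcal B\Psi_\lambda-(\mathcal B\Psi_\lambda)|_{t=0}\,\Psi_\lambda$.

**(b)** Suppose $Q(\lambda)\ne0$, which holds for every nonzero $\lambda\in i\mathbb R^q$. Then for almost every $t$, the quantity $N(\Phi_\lambda(t)-\Psi_\lambda(t))$ has a nonzero limit as $N\to\infty$.

**(c)** For $\lambda\in i\mathbb R^q$ with $|\lambda|\ge1$, and for $N\ge1$,
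$$C^{-1}\frac{|\lambda|^2}{N}\le\sup_{t\ne0}\frac{|\Phi_\lambda(t)-\Psi_\lambda(t)|}{\tilde t^{\,2}}\le C\,\frac{|\lambda|^2}{N}.$$

As a by-product, Section 9 extends the second limit theorem of [RV], the contraction to Bessel functions, to all root systems and all nonnegative multiplicities.

**Method.** We use no integral representation. We construct a formal solution of the Cherednik system by degenerate perturbation theory, in the spirit of the corrector method for averaging fast Markov processes. The main point is that the defect of a suitable truncation in the $j$-th equation decays as $t_j\to-\infty$. A maximum principle with a bounded barrier then gives uniformity in $t$ for imaginary $\lambda$. Complex interpolation gives the remaining $\lambda$.

Maximum principles of this kind go back to Schapira [Sch]. The same positivity underlies the reflection chains of [JJLW] in the rational case. The use of Phragmén–Lindelöf arguments in $\lambda$ follows [RKV].

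Throughout, $C$ denotes constants depending only on $q,\kappa,B,n$.

## 2. Preliminaries

We use the following known facts. They also hold for type A on $\mathbb R^q$, with $S_q$ in place of $W$ (see [Br, §1]).

* **(F1)** [O; see also RKV, §2]. The $D_j$ commute for all complex $k$. For $k\ge0$, the function $g_\lambda$ exists, is unique, and is entire in $\lambda$. We have $\Phi_{w(\lambda-\rho)+\rho}=\Phi_\lambda$ for $w\in W$, and
$$\mathcal L\Phi_\lambda=\langle\lambda,\lambda-2\rho\rangle\Phi_\lambda,\qquad \mathcal L=\sum_j\partial_j^2+\sum_{\alpha>0}k_\alpha\coth\frac{\langle\alpha,t\rangle}{2}\,\partial_\alpha .$$
* **(F2)** [Sch; see also RKV, Lemma 3.2]. $|g_\lambda|\le g_{\operatorname{Re}\lambda}$. Hence $|g_\lambda|\le|W|\,\Phi_{\operatorname{Re}\lambda}$.
* **(F3)** [RKV, Corollary 3.4]. $|\Phi_\lambda(t)|\le e^{M(\lambda,t)}$.

Since $1\le Z_j\le\cosh2t_j$, we have $0\le-x_j\le\min(|t_j|,t_j^2)$.

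Let $s_{jl}$ denote the transpositions. With $Z_j=e^{-2x_j}$, the definition of $D^A_j$ reads $D_j^A=P_j+J_j$, where
$$P_j=\partial_{x_j}+2\kappa\sum_{l\ne j}\frac{Z_j}{Z_l-Z_j}(1-s_{jl}),\qquad J_j=2\kappa\sum_{l>j}(1-s_{jl}). \tag{3}$$
Note that $wP_jw^{-1}=P_{w(j)}$ for $w\in S_q$.

**Lemma 3.**

(i) If $\operatorname{Re}\lambda\in\mathcal T$, then $|\Phi_\lambda|\le 1$, $|\Psi_\lambda|\le1$, $|h_\lambda|\le q!$ and $|h_\lambda(t)-1|\le C|\lambda||t|^2$.

(ii) If $\kappa>0$, $\lambda\in i\mathbb R^q$ and $w\in S_q$, then $|h_\lambda-wh_\lambda|\le C|\lambda|$ on $\mathbb R^q$.

*Proof.* (i) The vertices of $\mathcal T$ are the points $\rho-w\rho$. If $\operatorname{Re}\lambda$ is such a vertex, then $|\Phi_\lambda|\le1$ by (F1) and (F3). Write $w\rho=\sigma\rho-\beta$ with $\sigma\in S_q$ and all $\beta_j\ge0$. Then $\operatorname{Re}\lambda-\rho^A=-\sigma\rho^A+\beta$. Since all $x_j\le0$, (F1) and (F3) for type A give $|\Psi_\lambda|\le1$.

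The three lines theorem extends both bounds to $\operatorname{Re}\lambda\in\mathcal T$. Then (F2) gives $|h_\lambda|\le q!$.

It remains to show $|H_\lambda(x)-1|\le C|\lambda||x|$. This is now clear if $|\lambda||x|\ge1$. Otherwise apply the Schwarz lemma to $z\mapsto H_{z\lambda}(x)-1$ on the disc $|z|\le1/(|\lambda||x|)$, where it is bounded by $1+e\,q!$.

(ii) It suffices to treat $s=s_{j,j+1}$. By (3),
$$D^A_js=sD^A_{j+1}+2\kappa(s-1),\qquad D^A_{j+1}s=sD^A_j-2\kappa(s-1),$$
and $s$ commutes with the other $D^A_l$. Let $\delta=\lambda_j-\lambda_{j+1}$. These relations show that $2\kappa(H_\lambda-sH_\lambda)+\delta\, sH_\lambda$ is a joint eigenfunction with eigenvalue $\lambda'=s(\lambda-\rho^A)+\rho^A$. (This is the usual intertwiner of the graded Hecke algebra.) Its value at $0$ is $\delta$, so it equals $\delta H_{\lambda'}$.

By (F1)–(F3), $|H_\lambda|$ and $|H_{\lambda'}|$ are at most $q!$. Hence $\kappa|H_\lambda-sH_\lambda|\le q!\,|\delta|$. ∎

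## 3. A comparison principle

Put $\mathsf D=\sum_jt_jD_j$. Explicitly,
$$\mathsf Df(t)=\frac{d}{ds}f(st)\Big|_{s=1}+\sum_{\alpha>0}k_\alpha\frac{\langle\alpha,t\rangle}{1-e^{-\langle\alpha,t\rangle}}\big(f(t)-f(r_\alpha t)\big).$$
The coefficients in the sum are nonnegative for every $t$.

**Lemma 4.** Let $\lambda\in i\mathbb R^q$. Let $f$ and $V$ be continuous and differentiable along rays from $0$, with $V$ real. Suppose that $|f(0)|\le V(0)$ and that
$$|\mathsf Df-\langle\lambda,t\rangle f|\le \mathsf DV$$
on a closed ball centred at $0$. Then $|f|\le V$ on that ball.

*Proof.* Let $\varepsilon>0$, and suppose that $|f|-V-\varepsilon|\cdot|$ attains its maximum over the ball at some $t\ne0$. Choose $c$ with $|c|=1$ and $cf(t)=|f(t)|$. Then $u=\operatorname{Re}(cf)-V-\varepsilon|\cdot|$ is also maximal at $t$, so $\mathsf Du(t)\ge0$. But $c\langle\lambda,t\rangle f(t)$ is imaginary, so
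$$\mathsf Du(t)=\operatorname{Re}\big[c\,(\mathsf Df-\langle\lambda,t\rangle f)(t)\big]-\mathsf DV(t)-\varepsilon|t|<0 .$$
Hence the maximum is attained at $0$, where the value is at most $0$. Let $\varepsilon\to0$. ∎

**Lemma 5.** Let $\lambda\in i\mathbb R^q$ and let $f$ be smooth.

(i) If $f(0)=0$ and $|(D_j-\lambda_j)f|\le\varepsilon|t|$ for all $j$ and $|t|\le1$, then $|f|\le C\varepsilon|t|^2$ for $|t|\le1$.

(ii) If $|(D_j-\lambda_j)f|\le\varepsilon\min(1,e^{2t_j})$ on $\mathbb R^q$ for all $j$, then $|f|\le|f(0)|+C\varepsilon$ on $\mathbb R^q$.

*Proof.* For (i), apply Lemma 4 with $V=\sqrt q\,\varepsilon|t|^2/2$.

For (ii), let $\theta_j=1+\tanh t_j$ and $\Theta=\sum_j\theta_j$. Direct computation gives
$$\Delta_{2e_j}\Theta=\theta_j,\quad \Delta_{4e_j}\Theta=\tfrac12\theta_j^2,\quad \Delta_{2(e_j+e_l)}\Theta=\theta_j\theta_l,\quad \Delta_{2(e_j-e_l)}\Theta=0 .$$
Therefore
$$D_j\Theta=\theta_j\Big(2-\theta_j+2k_1+2k_2\theta_j+2\kappa\sum_{l\ne j}\theta_l\Big).$$
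If $t_j\ge0$, this is at least $2(k_1+k_2)$. If $t_j<0$, it lies between $0$ and $2(k_1+k_2)C_1e^{2t_j}$, where $C_1=2+B(2+4\kappa q)$. Put
$$V_0=\frac{\Theta}{2(k_1+k_2)}+\frac{C_1+1}{2}\sum_j\big(1-e^{-2|t_j|}\big).$$
The second term is $W$-invariant, so $\mathsf D$ maps it to $(C_1+1)\sum_j|t_j|e^{-2|t_j|}$. Hence
$$\mathsf DV_0\ge\sum_j|t_j|\min(1,e^{2t_j}),\qquad 0\le V_0\le C.$$
Apply Lemma 4 with $V=|f(0)|+\varepsilon V_0$. ∎

## 4. A space of functions stable under the Cherednik operators

Put $X_j=e^{2t_j}$, so that $Z_j=1+\frac b4(X_j-2+X_j^{-1})$. Define
$$\zeta_j=\frac1{Z_j}=e^{2x_j},\qquad \tau_j=-\frac{dx_j}{dt_j}=\frac b4(X_j-X_j^{-1})\zeta_j,\qquad \omega_j=1+\tau_j=\frac{2-b+bX_j}{2}\,\zeta_j .$$
From $Z_j\ge\cosh^2t_j$ we get
$$0<\zeta_j,\ \omega_j\le4\min(1,e^{2t_j}). \tag{4}$$
Direct computation gives
$$\begin{gathered}\omega_j^2=2\omega_j+(b-2)\zeta_j+(1-b)\zeta_j^2,\\ \partial_j\zeta_j=-2\tau_j\zeta_j,\qquad \partial_j\omega_j=(2-b)\zeta_j+2(b-1)\zeta_j^2 .\end{gathered} \tag{5}$$

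Let $D_j^0$ be the operator $D_j$ with multiplicities $(a_1,a_2,\kappa)$. Put $L_j=D_j^0-\lambda_j$ and $L_j^A=D_j^A-\lambda_j$. If $f$ is an analytic function of $x$, regarded as a function of $t$, then
$$L_jf=L_j^Af-\omega_jP_jf. \tag{6}$$
Indeed, $f$ is even in each $t_l$, so
$$D_j^0f=-\tau_j\partial_{x_j}f+J_jf+\kappa\sum_{l\ne j}\big(\coth(t_j-t_l)+\coth(t_j+t_l)\big)(1-s_{jl})f .$$
The sum of the two hyperbolic cotangents is $2\tau_jZ_j/(Z_j-Z_l)$. Thus $D^0_jf=J_jf-\tau_jP_jf$, which is (6).

We also use the Leibniz rule $\Delta_\alpha(\phi f)=\phi\,\Delta_\alpha f+(\Delta_\alpha\phi)\,r_\alpha f$. With $k^0=(a_1,a_2,\kappa)$ it gives
$$L_j(\phi f)=\phi L_jf+(\partial_j\phi)f+\sum_{\alpha>0}k^0_\alpha\alpha_j(\Delta_\alpha\phi)\,r_\alpha f. \tag{7}$$

From now on, all spans and polynomials have coefficients in $\mathbb C[a_1,a_2,b,b^{-1}]$. Each such coefficient is bounded under (1). This makes all estimates uniform in $a_1,a_2,b$.

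Let $\mathcal A$ be the algebra of polynomials in the functions $\zeta_j,\omega_j$. It is stable under $W$ and under the $\partial_j$. Its elements are bounded in $t$. They are rational in $X$ and regular at $X_j=0$. Since $\zeta_j$ and $\omega_j$ vanish at $X_j=0$, the ideal
$$\mathfrak m_j=\zeta_j\mathcal A+\omega_j\mathcal A$$
consists exactly of the elements of $\mathcal A$ that vanish at $X_j=0$.

Let $\mathcal N_r$ be the span of the following functions of $(\lambda,t)$:
$$\pi(\lambda)\,\zeta^\beta\,wh_\lambda,\qquad \pi\text{ a polynomial of degree}\le r,\quad \beta\in\mathbb Z_{\ge0}^q,\quad w\in S_q. \tag{8}$$
If $\kappa=0$, no permutations occur in any of our operators, and we allow only $w=1$ in the definition of $\mathcal N_r$.

For $I\subseteq\{1,\dots,q\}$ write $\omega_I=\prod_{j\in I}\omega_j$ and $\tau_I=\prod_{j\in I}\tau_j$. By (5),
$$\mathcal M_r:=\mathcal A\,\mathcal N_r=\bigoplus_I\omega_I\mathcal N_r .$$
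The sum is direct, because a representation $\sum_I\omega_If_I$ with each $f_I$ even in every variable is unique, even for fixed $\lambda$. To see this, note that the $\tau_I$ have distinct parities and are related to the $\omega_I$ unitriangularly.

Let $\mathcal N=\bigcup_r\mathcal N_r$ and $\mathcal M=\bigcup_r\mathcal M_r$. For $f=\sum_I\omega_If_I\in\mathcal M$ define
$$\mathsf Ef=f_\emptyset,\qquad \Pi_jf=\sum_{I\ni j}\omega_If_I .$$

**Lemma 6.**

(i) $L_j\mathcal M_r\subseteq\mathcal M_{r+1}$. The operators $L_j^A$ and $P_j$ map $\mathcal N_r$ into $\mathcal N_{r+1}$.

(ii) On $\mathcal M$ we have $D_j-\lambda_j=L_j+2bN\,\Pi_j$.

(iii) If $v\in\mathcal M_r$ and $\mathsf Ev=0$, then $\mathsf EL_jv\in\zeta_j\mathcal N_{r+1}$.

*Proof.* (i) We first show that $\Delta_\alpha\mathcal A\subseteq\mathcal A$. The functions $1,\zeta_j,\omega_j$ have the same span as $X_j^{-1}\zeta_j,\ \zeta_j,\ X_j\zeta_j$. So the functions
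$$X^\mu\zeta_1\cdots\zeta_q,\qquad \mu\in\{-1,0,1\}^q,$$
span a subspace of $\mathcal A$ that contains the generators. This subspace is stable under $\Delta_\alpha$, because $\zeta_1\cdots\zeta_q$ is $W$-invariant and $\Delta_\alpha X^\mu$ is a geometric sum of monomials with exponents on the segment $[\mu,r_\alpha\mu]$. The Leibniz rule now gives $\Delta_\alpha\mathcal A\subseteq\mathcal A$.

Next, with $l=w^{-1}(j)$,
$$P_jwh_\lambda=wP_lh_\lambda=w(\lambda_l-J_l)h_\lambda\in\mathcal N_1 .$$
Hence $L_jwh_\lambda\in\mathcal M_1$ by (6), and $L_j\mathcal M_r\subseteq\mathcal M_{r+1}$ by (7). The assertions about $L^A_j$ and $P_j$ follow by comparing components in (6).

(ii) The coefficient of $N$ in $D_j$ is $2(2-b)\Delta_{2e_j}+4(b-1)\Delta_{4e_j}$. This operator annihilates $1$ and commutes with multiplication by functions even in $t_j$. Since $\Delta_{2e_j}X_j=X_j+1$ and $\Delta_{4e_j}X_j=X_j$, it maps $\omega_j$ to $2b\,\omega_j$.

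(iii) The first identity in (5) shows that $\mathsf E(\mathfrak m_j\mathcal M_{r+1})\subseteq\zeta_j\mathcal N_{r+1}$. We may therefore compute modulo $\mathfrak m_j\mathcal M_{r+1}$.

It suffices to treat $v=\omega_If$ with $I\ne\emptyset$ and $f\in\mathcal N_r$. Apply (7) with $\phi=\omega_I$ and consider each term.

* By (6), $\omega_IL_jf\equiv\omega_IL_j^Af$.
* By (5), $\partial_j\omega_I\in\mathfrak m_j$.
* If $\alpha_j>0$, then $(1-e^{-\alpha})^{-1}$ vanishes at $X_j=0$. So $\Delta_\alpha\omega_I\in\mathfrak m_j$.
* If $\alpha_j<0$, then $\alpha=2(e_l-e_j)$, and $(1-e^{-\alpha})^{-1}$ equals $1$ at $X_j=0$. So $\Delta_\alpha\omega_I\equiv\omega_I-\omega_{s_{lj}(I)}$ modulo $\mathfrak m_j$.

Thus $L_jv$ is congruent to an element of $\bigoplus_{I'\ne\emptyset}\omega_{I'}\mathcal N_{r+1}$, on which $\mathsf E$ vanishes. ∎

**Lemma 7.** Let $r\ge1$, and let $f\in\mathcal M_r$ vanish identically in $t$ at $\lambda=0$. Then for $\lambda\in i\mathbb R^q$,
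$$|f(t)|\le C_f\,\Lambda_r(\lambda)\quad(t\in\mathbb R^q),\qquad |f(t)-f(0)|\le C_f\,\Lambda_{r+1}(\lambda)\,|t|\quad(|t|\le1).$$

*Proof.* Write $f=\sum_w\phi_w(\lambda,t)\,wh_\lambda$, where $\phi_w$ is a polynomial in $\lambda$ of degree at most $r$ with coefficients in $\mathcal A$. Let $\phi=\sum_w\phi_w$. Since $h_0=1$, we have $\phi(0,t)=0$. Hence
$$f=\sum_w\big(\phi_w(\lambda,t)-\phi_w(0,t)\big)wh_\lambda+\sum_w\phi_w(0,t)(wh_\lambda-h_\lambda),$$
and Lemma 3 gives the first bound. The second follows from Lemma 3(i) and
$$f(t)-f(0)=\sum_w\phi_w(\lambda,t)(wh_\lambda-1)+\phi(\lambda,t)-\phi(\lambda,0).\qquad∎$$

## 5. The formal solution

Put
$$S=\sum_jL_j,\qquad \Pi=2b\sum_j\Pi_j,\qquad S^A=\sum_jL_j^A=\sum_j(\partial_{x_j}-\lambda_j).$$
By (6), $\mathsf ES=S^A$ on $\mathcal N$.

The operator $\Pi$ acts on $\omega_I\mathcal N$ as multiplication by $2b|I|$. So it is invertible on $\ker\mathsf E$.

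The operator $S^A$ multiplies the function (8) by $2|\beta|$. So it is invertible on the span $\mathcal N^+$ of the functions (8) with $\beta\ne0$, and $\mathcal N^+=S^A\mathcal N$. Since $L_j^A$ commutes with $S^A$, it preserves $\mathcal N^+$.

Neither inverse raises the index $r$.

Set $g^{(0)}=h_\lambda$. For $m\ge1$ define
$$v_m=-\Pi^{-1}Sg^{(m-1)}\in\ker\mathsf E,\qquad y_m=-(S^A)^{-1}\mathsf ESv_m\in\mathcal N^+, \tag{9}$$
$$g^{(m)}=v_m+y_m-(v_m+y_m)|_{t=0}\,h_\lambda . \tag{10}$$

These definitions make sense by induction. We have $\mathsf ESg^{(0)}=0$. If $\mathsf ESg^{(m-1)}=0$, then $v_m$ is defined. By Lemma 6(iii), $\mathsf ESv_m\in\mathcal N^+$, so $y_m$ is defined. Finally $\mathsf ESg^{(m)}=\mathsf ESv_m+S^Ay_m=0$.

The same induction gives, for $m\ge1$,
$$v_m\in\mathcal M_{2m-1},\qquad g^{(m)}\in\mathcal M_{2m},\qquad g^{(m)}|_{t=0}=0 .$$
Moreover, $v_m$, $y_m$ and $g^{(m)}$ vanish at $\lambda=0$ for $m\geq1$. This is because $Sg^{(0)}$ vanishes there, and all the operations commute with fixing $\lambda$.

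The recursion solves only the sum of the $q$ eigenvalue equations. Commutativity gives the individual equations.

**Lemma 8.** With $g^{(-1)}=0$, we have $L_jg^{(m-1)}+2b\,\Pi_jg^{(m)}=0$ for all $j$ and all $m\ge0$.

*Proof.* Fix $j$ and call the left side $d_m$. By construction, the formal series $\sum_mN^{-m}g^{(m)}$ is annihilated by $S+N\Pi$. By (F1) and Lemma 6(ii), this operator commutes with $L_j+2bN\Pi_j$, identically in $N$. So it also annihilates $\sum_mN^{1-m}d_m$. That is,
$$Sd_{m-1}+\Pi d_m=0\qquad(m\ge1).$$

Clearly $d_0=0$. Suppose $d_{m-1}=0$. Then $\Pi d_m=0$, so $d_m=\mathsf Ed_m$. With $v_0=y_0=0$, Lemma 6(iii) gives
$$d_m=\mathsf EL_jg^{(m-1)}=\mathsf EL_jv_{m-1}+L_j^Ay_{m-1}\in\mathcal N^+ .$$
On the other hand, $S^Ad_m=\mathsf ESd_m=-\mathsf E\Pi d_{m+1}=0$. Since $S^A$ is injective on $\mathcal N^+$, we get $d_m=0$. ∎

## 6. Proof of Theorem 1 for imaginary $\lambda$

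Let $\lambda\in i\mathbb R^q$. Take any $v\in v_n+\mathcal N$, so that $\Pi_jv=\Pi_jg^{(n)}$ for all $j$. Put
$$u=\sum_{m<n}N^{-m}g^{(m)}+N^{-n}v .$$
By Lemma 6(ii) and Lemma 8, the sum telescopes:
$$(D_j-\lambda_j)u=N^{-n}L_jv . \tag{11}$$
We use two different choices of $v$.

**The range $|t|\ge1$.** Take $v=v_n$. By Lemma 8,
$$L_jv_n=-2b\,\Pi_jg^{(n+1)}-L_j\big(g^{(n)}-v_n\big).$$
Since $g^{(n)}-v_n\in\mathcal N$, formula (6) shows that $L_jv_n$ has components only for $I=\emptyset$ and for $I\ni j$. Lemma 6(i) and (iii) therefore give
$$L_jv_n=\zeta_jf_1+\omega_jf_2,\qquad f_1,f_2\in\mathcal M_{2n},$$
where $\zeta_jf_1=\mathsf EL_jv_n$. Both $f_1$ and $f_2$ vanish at $\lambda=0$, because $L_jv_n$ does.

By (4), (11) and Lemma 7,
$$|(D_j-\lambda_j)(g_\lambda-u)|\le CN^{-n}\Lambda_{2n}(\lambda)\min(1,e^{2t_j})\quad\text{on }\mathbb R^q.$$
Also $(g_\lambda-u)(0)=-N^{-n}v_n(0)$, and $|v_n|\le C\Lambda_{2n}(\lambda)$ on $\mathbb R^q$. Lemma 5(ii) yields
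$$\Big|g_\lambda-\sum_{m<n}N^{-m}g^{(m)}\Big|\le CN^{-n}\Lambda_{2n}(\lambda)\quad\text{on }\mathbb R^q .$$
This proves (c) for $|t|\ge1$. Averaging over $W$ gives (a).

**The range $|t|\le1$.** Let $v$ be $v_n$ minus its average over all sign changes. Then
$$v=\sum_{I\ne\emptyset}\tau_If_I,$$
where each $f_I\in\mathcal N_{2n-1}$ vanishes at $\lambda=0$. By (7),
$$L_jv=\sum_{I\ne\emptyset}\tau_IL_jf_I+R_j,$$
where $R_j\in\mathcal M_{2n-1}$ also vanishes at $\lambda=0$. Put $c_j=R_j|_{t=0}$. Since $|\tau_I|\le C|t|$, Lemma 7 gives, for $|t|\le1$,
$$|c|\le C\Lambda_{2n-1}(\lambda),\qquad |L_jv-c_j|\le C\Lambda_{2n}(\lambda)|t| .$$

We remove the constants $c_j$ with the linear function $\ell(t)=\langle c,t\rangle/\Gamma$. For $|t|\le1$ we have
$$\Delta_\alpha\langle c,\cdot\rangle=\frac{2\langle c,\alpha\rangle}{|\alpha|^2}\big(1+O(|t|)\big).$$
Moreover,
$$\sum_{\alpha>0}k_\alpha\alpha_j\frac{2\langle c,\alpha\rangle}{|\alpha|^2}=(\Gamma-1)c_j .$$
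Since $k_\alpha\le C\Gamma$ and $\Gamma\ge1$, it follows that
$$|(D_j-\lambda_j)\ell-c_j|\le C(1+|\lambda|)\,|c|\,|t|\le C\Lambda_{2n}(\lambda)|t| .$$

The function $f=g_\lambda-u+N^{-n}\ell$ vanishes at $0$ and satisfies $|(D_j-\lambda_j)f|\le CN^{-n}\Lambda_{2n}(\lambda)|t|$. By Lemma 5(i),
$$\Big|g_\lambda-\sum_{m<n}N^{-m}g^{(m)}-N^{-n}(v-\ell)\Big|\le CN^{-n}\Lambda_{2n}(\lambda)|t|^2 .$$
We have $|v-\ell|\le C\Lambda_{2n}(\lambda)|t|$, which gives (c). The $W$-average of $v-\ell$ is zero, which gives (a).

## 7. Proof of Theorem 1 for complex $\lambda$

Fix $t$ and the parameters. Put
$$\mathcal R(\lambda)=\Phi_\lambda(t)-\sum_{m<n}N^{-m}\Psi_\lambda^{(m)}(t),\qquad \varepsilon=N^{-n}\tilde t^{\,2}.$$
The function $\mathcal R$ is entire. Section 6 shows that
$$|\mathcal R(\lambda)|\le C\varepsilon\,\Lambda_{2n}(\lambda) \tag{12}$$
for imaginary $\lambda$.

### Parts (a) and (c)

By (F2), (F3) and $|x_j|\le|t_j|$, we have $\mathcal R(\lambda)=O\big((1+|\lambda|)^{2n}e^{M(\lambda,t)}\big)$, with a constant that may depend on $N$. Write $\lambda=\mu+i\eta$. The function
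$$F(z)=(1+z)^{-2n}e^{-zM(\mu,t)}\,\mathcal R(z\mu+i\eta)$$
is then holomorphic and bounded on $\operatorname{Re}z\ge0$.

For imaginary $z$, the point $z\mu+i\eta$ is imaginary and has norm at most $|1+z||\lambda|$. So $|F(z)|\le C\varepsilon\Lambda_{2n}(\lambda)$ by (12). By the Phragmén–Lindelöf principle, the same bound holds at $z=1$. This is (a). The same argument applied to the remainder of $g_\lambda$ gives (c).

### Part (b)

We must prove (12) for $\operatorname{Re}\lambda\in\mathcal T$. We first treat the vertices, where $\lambda=\rho-w\rho+i\eta$, and then interpolate.

**Vertices with $w\in S_q$.** For such $w$, the map
$$\lambda\mapsto w(\lambda-\rho)+\rho=w(\lambda-\rho^A)+\rho^A$$
does not depend on $N$ and leaves $\Phi_\lambda$ invariant. Condition (1) persists when $N$ is increased. By (a) and the uniqueness of asymptotic expansions, this map also leaves every $\Psi_\lambda^{(m)}$ invariant. Hence $\mathcal R(\lambda)=\mathcal R(iw^{-1}\eta)$. Since $|\eta|\le|\lambda|$, (12) follows.

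**Vertices with $w\notin S_q$.** Some coordinate of $w\rho$ is now negative, so $|\lambda|\ge k_1+k_2$. By (1) and $k_1+k_2=N+a_1+a_2$, this implies
$$1+N\le C|\lambda|. \tag{13}$$

Averaging over sign changes sends $\omega_I$ to $1$. So $\Psi^{(m)}_\lambda$ is a combination of the functions (8) with $r=2m$. Lemma 3(i) and (13) give
$$|\Psi^{(m)}_\lambda(t)-\Psi_\lambda^{(m)}(0)|\le C|\lambda|^{2m+1}\tilde t^{\,2}\le C|\lambda|^{2m+2}N^{-1}\tilde t^{\,2}.$$

By (F1), $\Phi_\lambda=\Phi_{i\eta'}$ with $\eta'=w^{-1}\eta$. The imaginary case with $n=1$, Lemma 3(i) and (13) give
$$|\Phi_\lambda(t)-1|\le|\Phi_{i\eta'}(t)-\Psi_{i\eta'}(t)|+|\Psi_{i\eta'}(t)-1|\le C|\lambda|^2N^{-1}\tilde t^{\,2}.$$

The remainder vanishes at $t=0$. Adding these bounds therefore gives
$$|\mathcal R(\lambda)|\le C\,\tilde t^{\,2}\sum_{m=1}^n\big(|\lambda|^2/N\big)^m .$$
By (13), $|\lambda|^2/N$ is bounded below by a positive constant. So the last term dominates, and (12) follows.

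**Interpolation.** Suppose that (12) holds whenever $\operatorname{Re}\lambda\in\{\mu_0,\mu_1\}$, where $\mu_0,\mu_1\in\mathcal T$ and $|\mu_0|\le|\mu_1|$. We show that it holds whenever $\operatorname{Re}\lambda\in[\mu_0,\mu_1]$, with the constant multiplied by a factor depending only on $q$ and $n$.

For $\eta\ne0$ put
$$\lambda(z)=i\eta+\mu_0+z(\mu_1-\mu_0),\qquad \chi(z)=|\eta|+|\mu_0|+z|\mu_1| .$$
For $\operatorname{Re}z\ge0$ we have $|\lambda(z)|\le3|\chi(z)|$ and $1+|\lambda(z)|\le4|1+\chi(z)|$. Hence
$$\frac{\mathcal R(\lambda(z))}{\chi(z)\,(1+\chi(z))^{2n-1}}$$
is holomorphic and bounded on the strip $0\le\operatorname{Re}z\le1$. Its modulus is at most $C\varepsilon$ on the boundary, and therefore on the whole strip.

It remains to check that $\chi(s)\le C|\lambda(s)|$ for $0\le s\le1$. For $\mu\in\mathcal T$, all partial sums $\mu_{(r)}$ of the first $r$ coordinates are nonnegative. So the norm $\sum_r|\mu_{(r)}|$ is a linear function on $\mathcal T$. By equivalence of norms,
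$$\chi(s)\le|\eta|+2\big((1-s)|\mu_0|+s|\mu_1|\big)\le|\eta|+C\,|(1-s)\mu_0+s\mu_1|\le C|\lambda(s)| .$$
This proves the claim for $\eta\neq0$. The case $\eta=0$ follows by continuity.

By Carathéodory's theorem, every point of $\mathcal T$ is reached from the vertices in at most $q$ such steps. This completes the proof of Theorem 1. ∎

## 8. Proof of Theorem 2

**(a)** Let $\mathcal L^0$ and $\rho^0$ correspond to the multiplicities $(a_1,a_2,\kappa)$. We have $\rho_j=\rho^0_j+bN$ and
$$(2-b)\coth t_j+2(b-1)\coth2t_j=b/\tau_j.$$
So on the open Weyl chamber, the differential equation in (F1) reads
$$2bN\,S^A\Phi_\lambda=\big(\mathcal L^0-\langle\lambda,\lambda-2\rho^0\rangle\big)\Phi_\lambda .$$
Now $S^A\Psi_\lambda=0$, and $N(\Phi_\lambda-\Psi_\lambda)\to\Psi^{(1)}_\lambda$ locally uniformly by Theorem 1. Passing to the limit in the sense of distributions gives
$$2b\,S^A\Psi_\lambda^{(1)}=\big(\mathcal L^0-\langle\lambda,\lambda-2\rho^0\rangle\big)\Psi_\lambda . \tag{14}$$

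Use $(dZ_j/dt_j)^2=4(Z_j-1)(Z_j-1+b)$ to change to the variables $Z$. This gives
$$\tfrac14\mathcal L^0=\Big[\Box_2+(a_1+2a_2+1)\sum_jZ_j\partial_{Z_j}\Big]+\Big[(b-2)\Box_1+a_*\sum_j\partial_{Z_j}\Big]+\Big[(1-b)\Box_0\Big].$$
The three brackets lower the degree of homogeneity in $Z$ by $0$, $1$ and $2$. Since $S^A=-2\sum_jZ_j\partial_{Z_j}-\sum_j\lambda_j$, they map $\Psi_\lambda$ into the eigenspaces of $S^A$ with eigenvalues $0$, $2$ and $4$.

The function $\Psi_\lambda^{(1)}$ is a combination of the functions (8), so it is a finite sum of eigenfunctions of $S^A$. By (14), its components with nonzero eigenvalue add up to $\mathcal B\Psi_\lambda$. Its component with eigenvalue $0$ is a symmetric linear combination of the $wh_\lambda$, hence a multiple of $\Psi_\lambda$. The condition $\Psi^{(1)}_\lambda(0)=0$ determines the multiple.

**(b)** By $W$-invariance, $\Phi_\lambda=1+c|t|^2+O(|t|^4)$ for some $c$. Since $\mathcal L|t|^2\to2q\Gamma$ as $t\to0$, (F1) gives $c=\langle\lambda,\lambda-2\rho\rangle/(2q\Gamma)$.

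The function $\Psi_\lambda$ is symmetric in $x$ and is annihilated by $S^A$. Also $x_j=-bt_j^2/2+O(t_j^4)$. Hence $\Psi_\lambda=1-\frac b{2q}\big(\sum_j\lambda_j\big)|t|^2+O(|t|^4)$. Subtracting,
$$\lim_{t\to0}\frac{\Phi_\lambda(t)-\Psi_\lambda(t)}{|t|^2}=\frac{Q(\lambda)}{2q\Gamma}. \tag{15}$$

If $\Psi_\lambda^{(1)}$ vanished identically, Theorem 1(a) with $n=2$ would give $Q(\lambda)/\Gamma=O(N^{-2})$. Since $\Gamma\sim2N$, this forces $Q(\lambda)=0$. So if $Q(\lambda)\ne0$, the real-analytic function $\Psi^{(1)}_\lambda$ is nonzero almost everywhere. For imaginary $\lambda$ we have $\operatorname{Re}Q(\lambda)=-|\lambda|^2$.

**(c)** The upper bound is Theorem 1 with $n=1$. The lower bound follows from (15), since $|Q(\lambda)|\ge|\lambda|^2$ and $\Gamma\le CN$. ∎

## 9. A by-product: the contraction limit

The definition of $g_\lambda$ and Lemma 4 apply to any crystallographic root system. Let $K_\lambda$ be the Dunkl kernel, the solution of
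$$\partial_jK_\lambda+\sum_{\alpha>0}k_\alpha\alpha_j\frac{K_\lambda-r_\alpha K_\lambda}{\langle\alpha,t\rangle}=\lambda_jK_\lambda,\qquad K_\lambda(0)=1.$$
It satisfies $K_{n\lambda}(t/n)=K_\lambda(t)$, and $|K_\lambda|\le1$ for imaginary $\lambda$ [R].

**Theorem 9.** For every crystallographic root system there is a constant $C$ such that, for all $k\ge0$, $\lambda\in i\mathbb R^q$, $t\in\mathbb R^q$ and $n>0$,
$$|g_{n\lambda}(t/n)-K_\lambda(t)|\le C\,|\lambda|\,|t|^2/n .$$

Averaging over $W$ recovers [RV, Theorem 5.4], which treats the three Grassmann families with $t$ in a compact set.

*Proof.* By scaling, we may take $n=1$. Define $u_s\in\ell^2(W)$ by $u_s(w)=K_\lambda(swt)$. Let $\Omega=\sum_{\alpha>0}k_\alpha(1-r_\alpha)$ act by left translations. Then
$$s\,\partial_su_s+\Omega u_s=s\,f_s,\qquad f_s(w)=\langle\lambda,wt\rangle u_s(w),\qquad \|f_s\|\le C|\lambda||t| .$$

Fix $\alpha$ with $k_\alpha>0$. The operator $\Omega$ is self-adjoint, commutes with $r_\alpha$, and satisfies $\Omega\ge k_\alpha(1-r_\alpha)$. So an eigenspace of $\Omega$ on which $r_\alpha\ne1$ has eigenvalue $\gamma\ge2k_\alpha$. The component of $u_1$ in this eigenspace equals that of $\int_0^1s^\gamma f_s\,ds$. Its norm is at most $C|\lambda||t|/(1+\gamma)$. Hence
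$$k_\alpha|K_\lambda(t)-K_\lambda(r_\alpha t)|\le C|\lambda||t| .$$

Since $|y/(1-e^{-y})-1|\le|y|$ for real $y$, we obtain
$$|\mathsf DK_\lambda-\langle\lambda,t\rangle K_\lambda|\le\sum_{\alpha>0}k_\alpha|\langle\alpha,t\rangle|\,|K_\lambda-r_\alpha K_\lambda|\le C|\lambda||t|^2 .$$
Apply Lemma 4 to $f=g_\lambda-K_\lambda$ with $V=C|\lambda||t|^2$. ∎
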